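\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ATE}{\mathrm{ATE}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\title{Are Treatment Effects Identifiable Under Arbitrary Confounding?\\
Identification and Estimation Without Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

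\begin{document}
\maketitle

\begin{abstract}
When treatment depends on unobserved determinants of the outcome, the \emph{average treatment effect} (ATE) is usually identified through an instrument, a parametric regression function, or a known outcome distribution. We show that none of these is needed in the location--scale model $Y(t)=\mu_t(X)+\sigma(X)\xi_t$ with a binary treatment and rank-similar noise independent of the covariates. The functions $\mu_0,\mu_1,\sigma$ and the noise law are all unknown. Treatment may depend on the covariates and the noise in an arbitrary, even deterministic, way.

We prove that $\mu_0$, $\mu_1$, and hence the ATE, are point identified if the propensity score has no atoms and the noise has a density, has an exponential moment, and is not uniform modulo any number. The conclusion can fail for constant propensity scores, for heavier tails, for noise with a uniform component, and for three treatment arms. The proof uses the fact that a binary treatment cannot change an outcome modulo its own effect.

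We also give estimators. Under a rank condition met by probit, logit, and threshold selection on the noise, the ATE is estimable at rate $n^{-1/2}$ whenever certain ordinary regressions are estimable faster than $n^{-1/4}$. For constant effects we determine the worst-case accuracy over all selection mechanisms for the common noise laws. It is $n^{-1/4}$, up to a logarithmic factor, for Laplace noise and of order $1/\sqrt{\log n}$ for Gaussian noise. One procedure attains these rates without knowing the noise law.
\end{abstract}

\tableofcontents

\section{Introduction}

People who take a drug, finish a degree, or enter a training program differ from those who do not, often in ways that nobody recorded. Causal inference asks when the effect of the treatment can still be separated from these differences.

In the potential outcomes model \cite{Rub74}, a unit has covariates $X\in\R^d$, a treatment $T\in\{0,1\}$, and outcomes $Y(0),Y(1)$. An \emph{observational study} is a joint law of these variables. We see only its \emph{censored distribution}, the law of $(X,T,Y)$ with $Y=Y(T)$. The main target is $\ATE=\E[Y(1)-Y(0)]$, and there are two tasks.
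\begin{itemize}[itemsep=0pt]
\item[$\triangleright$] \emph{Identification}: decide whether the censored distribution determines the ATE.
\item[$\triangleright$] \emph{Estimation}: find how accurately $n$ censored samples determine it.
\end{itemize}
The classical solution assumes \emph{unconfoundedness}, that $T$ is independent of the potential outcomes given $X$, and \emph{overlap}, that no unit is certain to receive either arm.

Cai, Kalavasis, Mamali, Mehrotra, and Zampetakis \cite{CKMMZ25} asked what remains possible without these assumptions. They characterized identification in terms of a class of outcome distributions and a class of generalized propensity scores $p_t(x,y)=\Pr[T=t\mid X=x,Y(t)=y]$. A leading application is $Y(t)=\mu_t(X)+\xi_t$, where the ATE is identified despite confounding if the noise is standard Gaussian and the $p_t$ stay away from $0$ and $1$. When both assumptions fail, they give one example, again Gaussian, and leave the scenario unexplored.

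An analyst seldom knows the noise law and cannot check a bound on $p_t$. Other routes to point identification call for an instrument or a parametric regression function, which are also hard to defend. This raises the following question.

\begin{center}
\fbox{\parbox{0.82\textwidth}{\centering\emph{Can treatment effects be identified when the selection mechanism is arbitrary, the regression functions and the noise law are unknown, and there is no instrument?}}}
\end{center}

We show that they can, in one of the standard regression models with an endogenous binary treatment.

\subsection{Framework}

\begin{definition}[Location--Scale Study]\label{def:model}
A study is a \emph{location--scale study} if
\[
Y(t)=\mu_t(X)+\sigma(X)\,\xi_t,\qquad t\in\{0,1\},
\]
for measurable functions $\mu_0,\mu_1$ and $\sigma>0$, where:
\begin{enumerate}[itemsep=0pt]
\item \textbf{(Exogenous covariates)} $\xi_0$ is independent of $X$, with mean $0$ and variance $1$;
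\item \textbf{(Rank similarity)} $(X,T,\xi_0)$ and $(X,T,\xi_1)$ have the same law.
\end{enumerate}
\end{definition}

We write $\xi=\xi_T$ and let $F$ be its law. The conditional effect is $\tau(x)=\mu_1(x)-\mu_0(x)$ and the propensity score is $e(x)=\Pr[T=1\mid X=x]$. Whenever the potential outcomes are integrable, the ATE is $\E[\tau(X)]$ and the average effect on the treated (ATT) is $\E[\tau(X)\mid T=1]$.

Rank similarity is a standard assumption in the instrumental variables literature \cite{CH05}. It holds when $\xi_0=\xi_1$. It also holds when $\xi_t=U+\varepsilon_t$, where $U$ is a hidden confounder and $\varepsilon_0,\varepsilon_1$ are i.i.d.\ shocks independent of $(X,T,U)$. Units may therefore select on their unobserved level and on their predictable gain $\tau(X)$, though not on their idiosyncratic gain.

Definition~\ref{def:model} places no restriction on the \emph{selection function}
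\[
p(x,u)=\Pr[T=1\mid X=x,\ \xi=u].
\]
It can be any measurable map into $[0,1]$. If it takes values in $\{0,1\}$, then so do the generalized propensity scores. Unconfoundedness and overlap in the sense of \cite{CKMMZ25} can thus both fail at every $x$. No covariate is excluded from $\mu_0$, $\mu_1$, or $\sigma$.

The first two conditional moments carry no information about $\tau$ in this model. For any proposed effect function, one can choose $\mu_0$ and $\sigma$ so that the residual has conditional mean $0$ and conditional variance $1$.

\subsection{Main Results on Identification}

We need one condition on the noise.

\begin{condition}[Regular Noise]\label{cond:reg}
The law $F$ has a density, $\E\exp(c|\xi|)<\infty$ for some $c>0$, and there is no $\delta>0$ for which $\xi \bmod \delta$ is uniform on $[0,\delta)$.
\end{condition}

The last requirement holds whenever the characteristic function has no real zeros. Gaussian, Laplace, logistic, gamma, and Gumbel noise are regular. So is every finite mixture of Gaussians. The analyst does not need to know which regular law is present.

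\begin{theorem}[Identification Under Arbitrary Confounding]\label{thm:main}
Let $\cD$ and $\cD'$ be location--scale studies with the same censored distribution, and let the noise of $\cD$ be regular. Then
\[
\mu_0(x)=\mu_0'(x),\qquad \mu_1(x)=\mu_1'(x),\qquad \sigma(x)=\sigma'(x)
\]
for almost every $x$ such that $e(x)$ is not an atom of the law of $e(X)$.

In particular, if $e(X)$ has no atoms, then the censored distribution determines $\tau(\cdot)$, the ATE, the ATT, the noise law, and the selection function.
\end{theorem}

The theorem assumes no smoothness of $\mu_t$, $\sigma$, or $p$, no rank or completeness condition, and no large support. Nothing is assumed about the noise of the rival study $\cD'$ beyond Definition~\ref{def:model}. The condition on $e(X)$ involves only observed variables. It implies $0<e(X)<1$ almost surely, but allows $e(X)$ to approach $0$ or $1$ at any speed.

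Here is the idea. Suppose a rival model misstates the effect at $x$ by $\delta$. Up to scale, its residual is the true residual plus $\delta\,(T-e(x))$. The term $\delta T$ is confounded in an unknown way, but it vanishes modulo $\delta$. On the circle $\R/\delta\mathbb Z$, the rival noise is therefore the true noise rotated by the fraction $e(x)$ of a full turn. We prove that two fixed noise laws can be related in this way for only countably many angles, even when $\delta$ and both scales are free to vary. A continuum of propensity scores then rules the rival out.

The result is delicate in each of the following respects.

\begin{proposition}[Limits of Identification]\label{prop:limits}
The ATE can fail to be identified after any one of these changes to the setting of Theorem~\ref{thm:main}.
\begin{enumerate}[itemsep=0pt]
\item The propensity score is constant.
\item The noise is allowed to be uniform modulo some $\delta$.
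\item The exponential moment is replaced by any fixed number of polynomial moments.
\item There are three treatment arms, with unrestricted $\mu_0,\mu_1,\mu_2$.
\item Rank similarity is dropped, although $\xi_0$ and $\xi_1$ are both standard Gaussian given $X$.
\end{enumerate}
In Items 2--5 the propensity scores have no atoms.
\end{proposition}

\paragraph{Discussion.}
Item 4 shows that the theorem depends on the treatment being binary, and is not a general consequence of independent noise. Item 5 explains how it relates to the characterization in \cite{CKMMZ25}. There the assumptions constrain each arm separately, and under unrestricted selection even Gaussian noise does not suffice. Rank similarity links the arms. The part of the noise distribution that is missing among the treated is exactly the part seen among the controls. Compared with the Gaussian application in \cite{CKMMZ25}, we add this link and variation in $e(X)$, and we remove both the known noise law and the bounds on $p_t$.

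\subsection{Applications and Estimation of ATE}

\paragraph{Scenario A: Heterogeneous Effects.}
This is the full model of Definition~\ref{def:model}. Our estimator starts from ordinary regressions of observed functions of $(Y,T)$ on $X$. Let $r_n$ be their uniform error.

\begin{inftheorem}[see Theorem~\ref{thm:rootn}]
Suppose $\mu_0,\mu_1,\sigma$ lie in a known compact class. Under the hypotheses of Theorem~\ref{thm:main}, with $e(X)$ atomless, the ATE can be estimated consistently for every selection function. Under an additional rank condition, $\tau(\cdot)$ can be estimated with error $O_P(r_n)$ and the ATE with error $O_P(n^{-1/2}+r_n^2)$.
\end{inftheorem}

\noindent\emph{Connections to Prior Work.}
The rank condition holds in Heckman's model of a confounded binary treatment \cite{Hec78} (Example~\ref{ex:probit}). In that model, root-$n$ estimation thus survives the simultaneous removal of the exclusion restriction, linearity, normality, and knowledge of the selection equation.

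\paragraph{Scenario B: Constant Effects.}
Let $Y=\mu_0(X)+\tau T+\xi$ with $\mu_0$ unrestricted. Two different propensity scores in $(0,1)$ now suffice for identification, and the noise needs only a mean and a nonvanishing characteristic function $\varphi$ (Proposition~\ref{prop:const}). The propensity score may equal $0$ or $1$ for most units.

\medskip\noindent\emph{Finite-Sample Complexity.}
The cost of arbitrary confounding is governed by how far $\xi\bmod\delta$ is from uniform.

\begin{inftheorem}[see Theorems~\ref{thm:upper} and~\ref{thm:lower}]
Given accurate regressions of $Y$ and $T$ on $X$, about $|\varphi(2\pi/\delta)|^{-2}$ samples suffice, up to a logarithmic factor, to exclude an error of size $\delta$ under every selection mechanism. For absolutely continuous unimodal densities and small $\delta$, at least a constant times $\big(\sum_{k\neq0}|\varphi(2\pi k/\delta)|^2\big)^{-1}$ samples are necessary.
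\end{inftheorem}

Table~\ref{tab} lists the resulting rates. The upper bounds come from one confidence set that does not use the noise law. The lower bounds hold even when that law is known.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Noise (centered) & Upper bound & Lower bound\\
\midrule
Gaussian, variance $s^2$ & $(1+o(1))\,2\pi s/\sqrt{\log n}$ & $(1-o(1))\,2\pi s/\sqrt{\log n}$\\
Logistic, scale $s$ & $(1+o(1))\,4\pi^2 s/\log n$ & $(1-o(1))\,4\pi^2 s/\log n$\\
Laplace & $O\big((\log n/n)^{1/4}\big)$ & $\Omega(n^{-1/4})$\\
Gamma, shape $\beta>1$ & $O\big((\log n/n)^{1/(2\beta)}\big)$ & $\Omega(n^{-1/(2\beta)})$\\
\bottomrule
\end{tabular}
\caption{Worst-case distance from $\tau$ to the farthest point of a valid confidence set in Scenario B, when the regression errors are of smaller order. The lower bounds, halved, also apply to point estimators.}\label{tab}
\end{table}

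\paragraph{Scenario C: Symmetric Noise.}
If the noise is symmetric with a nonvanishing characteristic function, its law may change freely with $x$. The effect is then identified at each $x$ with $0<e(x)<1$, so no covariates are needed at all (Proposition~\ref{prop:sym}).

\paragraph{Scenario D: Integer Doses.}
Theorem~\ref{thm:main} extends to a bounded integer treatment whose effect is linear in the dose (Proposition~\ref{prop:dose}). An example is a wage equation in years of schooling with unobserved ability.

\subsection{Related Work}

\subsubsection{Causal Inference and Econometrics}

\paragraph{Identification Without Instruments.}
One line of work restricts the regression function and exploits nonlinearity of the first stage \cite{EJL16,GW23,PWZZ24}. The closest is that of Gao and Wang \cite{GW23}, who allow an arbitrary selection equation and need only mean independence, but require a parametric regression function. A second line restricts the pattern of heteroskedasticity in a linear model \cite{Rig03,KV10,Lew12,Lew18}. Neither source of information is available under Definition~\ref{def:model}, because $\mu_t$ and $\sigma$ are free.

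Other results use a factor structure in a linear triangular system \cite{LSZ24}, a control function for a continuous treatment \cite{DHS24}, or shifts in the law of a first-stage shock \cite{TZ26}. We know of no earlier point identification result for a confounded binary treatment that uses no instrument and leaves the regression functions, the scale function, the noise law, and the selection mechanism all unspecified.

\paragraph{Sensitivity Models and Parametric Noise.}
The models of Rosenbaum \cite{Ros02} and Tan \cite{Tan06} bound the strength of confounding and yield intervals for the effect. Adding Gaussian outcomes gives point identification \cite{CKMMZ25}. Jun and Zincenko \cite{JZ26} study Gaussian mixtures with finitely many hidden types. Our results neither bound the confounding nor specify a parametric family.

\paragraph{Estimation From Independence.}
Minimizing the dependence between a residual and exogenous variables goes back to Manski \cite{Man83}; see also \cite{BW02,SHPP22}. Our first estimator is of this type. Its one-step correction follows the usual semiparametric recipe \cite{AC03,CCD18}.

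\subsubsection{Statistics and Learning Theory}

\paragraph{Data Missing Not at Random.}
Ma, Verchand, Berrett, Wang, and Samworth \cite{MVBWS24} obtain logarithmic rates for Gaussian means and linear regression under bounded selection bias. High-dimensional and computational versions appear in \cite{VPHK26,DKP26}. These works observe a single arm. Our Gaussian rate has the same order, but it comes from a different mechanism and needs no bound on selection.

\paragraph{Identification From the Noise.}
Independent noise is known to identify causal directions \cite{SHHK06,HJMPS08}. Symmetry identifies two-component location mixtures \cite{BMV06,HWH07}, a result similar in spirit to Scenario C. The condition that $\varphi$ vanish at all nonzero multiples of $2\pi/\delta$ is Schuchman's condition from the theory of dithering \cite{Sch64}. The last step of Lemma~\ref{lem:rigid} is a doubling argument of the kind used by P\'olya \cite{Pol23}. The split between polynomial and logarithmic rates in Table~\ref{tab} parallels the one in deconvolution \cite{Fan91}.

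\section{Preliminaries}

We write $(S_af)(y)=f(y-a)$ for a translate and $\Pn$ for a sample average. Countable sets may be finite or empty.

\paragraph{Characteristic Functions.}
Let $\varphi(\omega)=\E\exp(i\omega\xi)$. We use the following standard facts.
\begin{itemize}[itemsep=0pt]
\item The Fourier transform of a finite signed measure with an exponential moment is real-analytic on $\R$.
\item A real-analytic function on an open interval with uncountably many zeros vanishes identically.
\item If $\xi$ has a density, then $\varphi(\omega)\to0$ as $|\omega|\to\infty$.
\item The variable $\xi\bmod\delta$ is uniform if and only if $\varphi(2\pi k/\delta)=0$ for all integers $k\ge1$.
\end{itemize}

\paragraph{Representations.}
A \emph{representation} of a censored distribution is a triple $(\mu_0,\mu_1,\sigma)$ for which the residual $(Y-\mu_T(X))/\sigma(X)$ is independent of $X$, with mean $0$ and variance $1$. A location--scale study gives a representation, since rank similarity implies that $(X,T,\xi_T)$ has the law of $(X,T,\xi_0)$. Conversely, every representation comes from a study: take both $\xi_0$ and $\xi_1$ equal to the residual. The residuals of two representations are functions of the same observed variables, so they live on one probability space.

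\section{Proofs of Identification and Overview of Estimation Algorithms}

\subsection{Reduction Modulo the Effect}

\begin{lemma}\label{lem:mod}
Let $T$ be a bounded integer-valued random variable with mean $q$. Let $Z$ and $Z'$ have mean zero, and suppose $Z'=Z+\delta T+\nu$ for constants $\delta$ and $\nu$. Then $\nu=-\delta q$. If $\delta\ne0$, then for every integer $k$,
\[
\E\exp(2\pi ikZ'/\delta)=\exp(-2\pi ikq)\;\E\exp(2\pi ikZ/\delta).
\]
\end{lemma}

\begin{proof}
Taking means gives $\nu=-\delta q$. Hence $Z'/\delta=Z/\delta+T-q$, and $\exp(2\pi ikT)=1$.
\end{proof}

The joint law of $Z$ and $T$ does not appear in this identity.

\subsection{Only Countably Many Rotations Are Possible}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $F$ and $F'$ have mean $0$, variance $1$, and an exponential moment, and let $F$ be regular. Let $\varphi$ and $\psi$ be their characteristic functions. Then there are only countably many complex numbers $z$ with $|z|=1$ for which some $s,r>0$ satisfy
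\begin{equation}\label{eq:rot}
\psi(kr)=z^k\varphi(ks)\qquad\text{for all integers }k\ge1.
\end{equation}
\end{lemma}

\begin{proof}
By regularity, each $s>0$ has a multiple $ks$ with $\varphi(ks)\neq0$. So each pair $(s,r)$ admits only finitely many $z$. We treat $r\ne s$ and $r=s$ separately.

\medskip\noindent\emph{Step 1: Only countably many pairs have $r\neq s$.}
Put $\Phi=|\varphi|^2$ and $\Psi=|\psi|^2$. These are real-analytic and nonconstant, with $\Phi''(0)=\Psi''(0)=-2$. Every pair satisfying \eqref{eq:rot} lies in
\[
\mathcal Z=\{(s,r)\in(0,\infty)^2:\ \Phi(ks)=\Psi(kr)\text{ for all }k\ge1\}.
\]
The critical points of $\Phi$ and $\Psi$ are isolated, and their level sets are countable. Hence only countably many points of $\mathcal Z$ have $\Phi'(s)=0$ or $\Psi'(r)=0$. The other points lie in countably many rectangles $I\times J$, where $I,J$ are open intervals with $\Phi'\ne0$ on $I$ and $\Psi'\neq0$ on $J$. It suffices to show that if $\mathcal Z\cap(I\times J)$ is uncountable, then it lies on the diagonal.

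The equation with $k=1$ places $\mathcal Z\cap(I\times J)$ on the graph of
\[
R=(\Psi|_J)^{-1}\circ\Phi .
\]
This function is analytic and strictly monotone on the open interval $I_0=I\cap\Phi^{-1}(\Psi(J))$. For each $k$, the analytic function $\Phi(ks)-\Psi(kR(s))$ has uncountably many zeros in $I_0$. Therefore
\begin{equation}\label{eq:arc}
\Phi(ks)=\Psi(kR(s))\qquad\text{for all }s\in I_0\text{ and }k\geq 1.
\end{equation}

We claim that $R(s)/s$ is constant. If not, there are $a>b>0$ and nonempty open intervals $A,B\subseteq I_0$ with $R(s)\ge as$ on $A$ and $R(s)\le bs$ on $B$. The positive integer multiples of a nonempty open interval in $(0,\infty)$ cover a half-line. We apply this to $A$ and to $R(B)$.
\begin{itemize}[itemsep=0pt]
\item Every large $v$ equals $ks$ for some $s\in A$ and $k\geq1$. By \eqref{eq:arc}, the point $v'=kR(s)$ satisfies $v'\ge av$ and $\Psi(v')=\Phi(v)$.
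\item Every large $v'$ equals $kR(s)$ for some $s\in B$ and $k\geq1$. By \eqref{eq:arc}, the point $v''=ks$ satisfies $v''\ge v'/b$ and $\Phi(v'')=\Psi(v')$.
\end{itemize}
So for every large $v$ there is $v''\ge(a/b)v$ with $\Phi(v'')=\Phi(v)$. Iterating gives a sequence tending to infinity along which $\Phi$ equals $\Phi(v)$. Since $F$ has a density, $\Phi(v)=0$. Thus $\Phi$ vanishes on a half-line, which contradicts analyticity and $\Phi(0)=1$.

Hence $R(s)=\lambda s$ for some $\lambda>0$. The identity $\Phi(s)=\Psi(\lambda s)$ holds on $I_0$, and so on all of $\R$. Second derivatives at $0$ give $\lambda=1$. This completes Step 1.

\medskip\noindent\emph{Step 2: The pairs with $r=s$ give countably many $z$.}
Let $D$ be the set of $s>0$ for which \eqref{eq:rot} holds with $r=s$ and some $z$. If $D$ is countable, we are done. For $s\in D$, the equations with $k=1,2$ give
\[
\psi(2s)\varphi(s)^2=\varphi(2s)\psi(s)^2 .
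\]
If $D$ is uncountable, this identity holds on all of $\R$ by analyticity. Near $0$, the function $L=\log(\psi/\varphi)$ with $L(0)=0$ then satisfies $L(2s)=2L(s)$. The two means agree, so $L'(0)=0$, and
\[
L(s)=\lim_{j\to\infty}2^jL(2^{-j}s)=0 .
\]
Thus $\psi=\varphi$ near $0$, and hence everywhere. Now choose $k$ with $\varphi(ks)\ne0$ in \eqref{eq:rot}. We get $z^k=1$, and there are only countably many roots of unity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\xi\sim F$ and $\xi'\sim F'$ be the residuals of the two representations. Put $\delta=\tau-\tau'$ and $\nu=\mu_0-\mu_0'$. Then
\begin{equation}\label{eq:two}
\sigma'(X)\xi'=\sigma(X)\xi+\delta(X)T+\nu(X).
\end{equation}
For almost every $x$, conditionally on $X=x$, equation \eqref{eq:two} holds, $\xi\sim F$, $\xi'\sim F'$, and $T$ has mean $e(x)$. We consider only such $x$. Using any one of them in \eqref{eq:two} shows that $F'$ has an exponential moment. So Lemma~\ref{lem:rigid} applies to $F$ and $F'$. Let $N$ be the countable set of numbers $z$ that it provides.

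Suppose $\delta(x)\neq0$. Lemma~\ref{lem:mod}, applied to $\sigma(x)\xi$ and $\sigma'(x)\xi'$, gives \eqref{eq:rot} with
\[
s=\frac{2\pi\sigma(x)}{|\delta(x)|},\qquad r=\frac{2\pi\sigma'(x)}{|\delta(x)|},\qquad z=\exp\big(-2\pi i\,e(x)\operatorname{sign}\delta(x)\big).
\]
Hence $e(x)$ belongs to the countable set of $q\in[0,1]$ with $\exp(2\pi iq)\in N$ or $\exp(-2\pi iq)\in N$. This set does not depend on $x$. Its points that are not atoms of $e(X)$ have total probability zero. Therefore $\delta(x)=0$ for almost every $x$ such that $e(x)$ is not an atom.

At such $x$, Lemma~\ref{lem:mod} gives $\nu(x)=0$, and comparing variances in \eqref{eq:two} gives $\sigma(x)=\sigma'(x)$. If $e(X)$ has no atoms, then $\xi=\xi'$ almost surely. The law of $(X,T,\xi)$ is then determined, and with it $F$ and $p$. \qed

\subsection{Proof of Proposition~\ref{prop:limits}}

In Items 1--3 we take $Y=\xi$ with $\xi$ independent of $X$, so the effect is zero. We then find $\delta(\cdot)>0$ and $\nu(\cdot)$ such that $Y+\delta(X)T+\nu(X)$ is also independent of $X$. After centering and scaling, this is a second representation with effect $-\delta(\cdot)$. Throughout, $f$ is the standard Gaussian density.

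\medskip\noindent\emph{Item 1.}
Let $\xi\sim f$, $X$, and $T$ be independent. Then $Y+\delta T$ is independent of $X$ for every constant $\delta$.

\medskip\noindent\emph{Item 2.}
Let $U$ be uniform on $[0,\delta)$, let $q\in(0,1]$, and put $T=\ind\{U<q\delta\}$. Then
\begin{equation}\label{eq:swap}
U+\delta T\ \text{ has the law of }\ U+q\delta .
\end{equation}
Take $\xi=\eta+U$ and $q=X$, where $\eta\sim f$, $U$, and $X\sim\mathrm{Unif}(0,1)$ are independent. By \eqref{eq:swap}, $Y+\delta(T-X)$ has the law of $\xi$ given any value of $X$.

\medskip\noindent\emph{Item 3.}
Let $w(y)\propto(1+y^2)^{-m}$ be a density, with $m$ as large as desired. Let $K$ be a Schwartz probability density whose Fourier transform is supported in $[-1,1]$, and set $b=K*w$. For small $\delta$, define the real function $K_\delta$ by dividing the Fourier transform of $K$ by that of $\mathrm{Unif}[0,\delta)$. Then $K_\delta\to K$ in Schwartz space as $\delta\to0$. We have
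\[
2^{-m}(1+v^2)^{-m}\le \frac{w(y-v)}{w(y)}\le2^m(1+v^2)^m .
\]
It follows that $b\ge cw$ for some $c>0$, and that $|(K_\delta-K)*w|\le o(1)\,w$ uniformly. Hence there is $\delta_0$ such that $b_\delta=K_\delta*w$ is a probability density for all $\delta\le\delta_0$. By construction, $b=b_\delta*\mathrm{Unif}[0,\delta)$.

Let $X\sim\mathrm{Unif}(1/2,1)$ and $\delta(X)=\delta_0/(2X)$. Toss an independent fair coin. On heads, draw $\xi\sim f$ and set $T=0$. On tails, draw independent $\eta\sim b_{\delta(X)}$ and $U\sim\mathrm{Unif}[0,\delta(X))$, and set $\xi=\eta+U$ and $T=\ind\{U<X\delta(X)\}$.

Given any value of $X$, the density of $\xi$ is $(f+b)/2$. By \eqref{eq:swap}, the density of $Y+\delta(X)T$ is $(f+S_{\delta_0/2}b)/2$. Both are free of $X$, and $e(X)=X/2$ has no atoms. The characteristic function of $\xi$ is nonzero outside $[-1,1]$, so $\xi$ is not uniform modulo any number.

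\medskip\noindent\emph{Item 4.}
Let $X\sim\mathrm{Unif}(0,1)$, $Y=\xi\sim f$, and $g_x=\frac x2\min(f,S_{-1}f)$. Both $g_x$ and $S_1g_x$ are at most $f/2$. Given $X=x$, let $\xi$ have subdensity $g_x$ on $\{T=1\}$ and $S_1g_x$ on $\{T=2\}$, and put the remaining mass on $\{T=0\}$. Then $Y+\ind\{T=1\}-\ind\{T=2\}$ has density $f$ given every $x$. So the effects $(0,0)$ and $(-1,1)$ both fit the data.

\medskip\noindent\emph{Item 5.}
Let $X\sim\mathrm{Unif}(0,1)$ and $g_x=x\min(f,S_1f)$. Let $Y(0)\sim f$ be independent of all other variables. Given $X=x$, let $Y(1)$ have subdensity $g_x$ on $\{T=1\}$. On $\{T=0\}$, give it subdensity $f-g_x$ in one study and $S_1f-g_x$ in the other. The censored distributions agree, and the ATEs are $0$ and $1$. \qed

\subsection{Overview of Estimation Algorithms}

\paragraph{Estimator for Scenario A.}
We search for regression and scale functions whose residual has nearly the same characteristic function at every $x$. Theorem~\ref{thm:main} says that the population version of this search has one solution, which gives consistency. The rank condition makes the criterion grow linearly near that solution. A final correction, computed on fresh samples, removes the first-order bias.

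\paragraph{Estimator for Scenario B.}
Here we use Lemma~\ref{lem:mod} directly. We compare the modulus of the residual's characteristic function with and without the weight $\exp(2\pi i e(X))$. At the true effect, the weight is independent of the residual and shrinks the modulus. If the effect is wrong by $\delta$, then at frequency $2\pi/\delta$ the weight undoes the rotation and increases the modulus. We reject a candidate effect whenever weighting increases the modulus at some frequency.

\section{Identification of ATE in Scenarios B--D}

Theorem~\ref{thm:main} covers Scenario A. The other scenarios follow from the same two lemmas.

\subsection{Identification under Scenario B (Constant Effects)}

\begin{proposition}\label{prop:const}
Suppose $Y=\mu_0(X)+\tau T+\xi=\mu_0'(X)+\tau'T+\xi'$, where each of $\xi,\xi'$ has mean zero and is independent of $X$. If the characteristic function of $\xi$ has no real zeros and $\exp(2\pi ie(X))$ is not almost surely constant, then $\tau=\tau'$.
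\end{proposition}

\begin{proof}
Let $\varphi,\psi$ be the two characteristic functions, and suppose $\delta=\tau-\tau'\ne0$. Lemma~\ref{lem:mod} gives $\exp(-2\pi ie(x))=\psi(2\pi/\delta)/\varphi(2\pi/\delta)$ for almost every $x$. The right side does not depend on $x$, a contradiction.
\end{proof}

The hypothesis on $e$ excludes only two cases: a constant propensity score, and a treatment that is a function of $X$.

\subsection{Identification under Scenario C (Symmetric Noise)}

\begin{proposition}\label{prop:sym}
Fix $x$ with $0<e(x)<1$. Suppose that, given $X=x$, each of $Y-\mu_T(x)$ and $Y-\mu'_T(x)$ is integrable and symmetric about zero, with a characteristic function that has no real zeros. Then $\mu_t(x)=\mu_t'(x)$ for $t=0,1$.
\end{proposition}

\begin{proof}
Both characteristic functions are real, continuous, and nonvanishing, so they are positive. If the effects differed, Lemma~\ref{lem:mod} would make $\exp(-2\pi ie(x))$ a positive real number. This is impossible for $0<e(x)<1$. So the effects agree, and Lemma~\ref{lem:mod} then gives $\mu_0(x)=\mu_0'(x)$.
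\end{proof}

This covers every integrable scale mixture of centered Gaussians, with a mixing law that may depend on $x$ in any way.

\subsection{Identification under Scenario D (Integer Doses)}

\begin{proposition}\label{prop:dose}
Let $T\in\{0,\dots,k\}$ and $Y=\mu_0(X)+\tau(X)T+\sigma(X)\xi$, where $\xi$ is regular, has mean $0$ and variance $1$, and is independent of $X$. If $\E[T\mid X]$ has no atoms, then any other representation of this form, with regular noise or not, has the same $\mu_0,\tau,\sigma$ almost everywhere.
\end{proposition}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with $e(x)=\E[T\mid X=x]$. Lemma~\ref{lem:mod} applies to this $T$, and each $z$ corresponds to finitely many values of $e(x)\in[0,k]$.
\end{proof}

\section{Estimation of ATE in Scenarios A and B}

\subsection{Estimation under Scenario A (Heterogeneous Effects)}\label{sec:estA}

Assume that the support $\cX$ of $X$ is compact, and fix $x_0\in\cX$. For every $x\in\cX$, we use the conditional law under which $\xi\sim F$ and $T$ is drawn according to $p(x,\xi)$.

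It is convenient to make the residual linear in the unknowns. Let $V=(Y,1,T)$ and
\[
\theta^*(x)=\Big(\frac{\sigma(x_0)}{\sigma(x)},\ \ \mu_0(x_0)-\frac{\sigma(x_0)\mu_0(x)}{\sigma(x)},\ \ -\frac{\sigma(x_0)\tau(x)}{\sigma(x)}\Big).
\]
Then $R:=\theta^*(X)\cdot V=\mu_0(x_0)+\sigma(x_0)\xi$ is independent of $X$. Also $\tau(x)=\ell(\theta^*(x))$, where $\ell(a)=-a_3/a_1$.

We assume that $\theta^*$ lies in a known class $\Theta$ of continuous maps $\cX\to\R^3$ that is compact in the supremum norm. Each $\theta\in\Theta$ satisfies $\theta_1>0$, $\theta_1(x_0)=1$, and $\theta_2(x_0)=0$. A H\"older ball with these normalizations and a positive lower bound on $\theta_1$ is an example. Let $B=\sup_{\theta\in\Theta}\|\theta\|_\infty$.

\begin{definition}[Regression Oracle]
Let $\Gamma(x,v)=\E[\exp(iv\cdot V)\mid X=x]$. A \emph{regression oracle with rate} $r_n$, where $n^{-1/2}\le r_n\to0$, uses $n$ censored samples and returns $\wh\Gamma$ with
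\[
\sup_{x\in\cX,\ |v|\le B}\Big(|\wh\Gamma(x,v)-\Gamma(x,v)|+|\nabla_v\wh\Gamma(x,v)-\nabla_v\Gamma(x,v)|\Big)=O_P(r_n).
\]
\end{definition}

The functions $\Gamma$ and $\nabla_v\Gamma$ are regressions of observed variables on $X$, so confounding plays no role in estimating them. For comparison, the usual uniform rate for a $\beta$-H\"older regression is $(\log n/n)^{\beta/(2\beta+d)}$ \cite{Sto82}, which is $o(n^{-1/4})$ when $\beta>d/2$.

\begin{condition}[Rank Condition]\label{cond:rank}
The map $x\mapsto p(x,\cdot)$ is continuous from $\cX$ to $L^1(F)$. Moreover, in $L^1(F)$:
\begin{enumerate}[itemsep=0pt]
\item for every $x\in\cX$, the functions $1,\ u,\ p(x,u)$ are linearly independent;
\item for some $x,x'\in\cX$, the functions $1,\ u,\ p(x,u),\ p(x',u)$ are linearly independent.
\end{enumerate}
\end{condition}

Informally, confounding is present at every $x$, and its shape changes with $x$.

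\begin{example}\label{ex:probit}
Let $F$ have a positive density, and let $p(x,u)=\Lambda(a(x)+bu)$. Here $\Lambda$ is any distribution function, $b\neq0$, $a$ is continuous, and $e$ is nonconstant. This includes probit, logit, and deterministic threshold selection. Continuity in $L^1(F)$ follows from dominated convergence.

Fix any $x$, choose $x'$ with $e(x')\ne e(x)$, and suppose $c_0+c_1u+c_2p(x,u)+c_3p(x',u)=0$ almost everywhere. Boundedness gives $c_1=0$. The limits $u\to\pm\infty$ give $c_0=0$ and $c_3=-c_2$. Integrating against $F$ then gives $c_2=0$. So Condition~\ref{cond:rank} holds.
\end{example}

\paragraph{The Algorithm.}
Let $H=L^2([-1,1];\mathbb C)$, viewed as a real Hilbert space, and let $h(y)\in H$ be the function $\omega\mapsto\exp(i\omega y)$. For $a\in\R^3$, define
\[
G(x,a)=\E[h(a\cdot V)\mid X=x],\qquad Q(\theta)=\sup_{x\in\cX}\|G(x,\theta(x))-G(x_0,\theta(x_0))\|.
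\]
Thus $G(x,a)$ is the function $\omega\mapsto\Gamma(x,\omega a)$.

Let $J(x)\colon\R^3\to H$ be the derivative of $G(x,\cdot)$ at $\theta^*(x)$. When $J(x)$ is injective, let $P(x)$ be the orthogonal projection onto its range, and set
\begin{equation}\label{eq:A}
\begin{aligned}
A_0(x)&=-J(x)\big(J(x)^*J(x)\big)^{-1}\nabla\ell(\theta^*(x)),\\
A(x)&=A_0(x)-(I-P(x))\,M\,\E A_0(X).
\end{aligned}
\end{equation}
Here $M$ is zero on the top two eigenvectors of $\E P(X)$, and equals $(I-\E P(X))^{-1}$ on their orthogonal complement. The proof shows that these objects are well defined under Condition~\ref{cond:rank}. The algorithm uses two independent samples of size $n$.

\begin{enumerate}[itemsep=0pt]
\item Run the oracle on the first sample, and define $\wh Q$ by using $\wh\Gamma$ in place of $\Gamma$. Let $\wh\theta$ minimize $\wh Q$ over a finite $1/n$-net of $\Theta$. Set $\wh\tau(x)=\ell(\wh\theta(x))$.
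\item Compute $\wh A$ from \eqref{eq:A}, using $\wh\Gamma$, $\wh\theta$, and averages over the first sample. Set $\wh A=0$ if the formula is undefined.
\item On the second sample, with $\wh R=\wh\theta(X)\cdot V$, return
\[
\wh\ATE=\Pn\wh\tau(X)+\Pn\big\langle\wh A(X),\ h(\wh R)-\Pn h(\wh R)\big\rangle .
\]
\end{enumerate}

\begin{theorem}[Estimation under Scenario A]\label{thm:rootn}
In the setting above, let the noise be regular and let $e(X)$ have no atoms.
\begin{enumerate}[itemsep=0pt]
\item For every selection function, $\|\wh\tau-\tau\|_\infty\to0$ and $\Pn\wh\tau(X)\to\ATE$ in probability.
\item Under Condition~\ref{cond:rank}, $\|\wh\tau-\tau\|_\infty=O_P(r_n)$.
\item Under Condition~\ref{cond:rank},
\[
\wh\ATE-\ATE=\Pn\Big[\tau(X)-\ATE+\big\langle A(X),h(R)-\E h(R)\big\rangle\Big]+O_P(r_n^2).
\]
The summand is bounded and has mean zero. In particular, if $r_n=o(n^{-1/4})$, then $\sqrt n\,(\wh\ATE-\ATE)$ is asymptotically normal with mean zero.
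\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:rootn}. These statements concern a fixed study. Theorem~\ref{thm:lower} shows that the root-$n$ rate cannot hold uniformly over selection functions.

\subsection{Estimation under Scenario B (Constant Effects)}

Let $Y=\mu_0(X)+\tau T+\xi$, where $\xi$ has mean zero, has characteristic function $\varphi$, and is independent of $X$. Assume $|\tau|\le B$ and $\E|\xi|\le B$ for a known $B\ge1$. Put $m(x)=\E[Y\mid X=x]$.

Let $\wh m$ and $\wh e\in[0,1]$ be fixed functions, for instance regressions fitted on separate data, and let $W=\exp(2\pi i\,\wh e(X))$. Suppose we know $\zeta\in[1/n,1]$ and $\kappa\in(0,1]$ with
\begin{equation}\label{eq:pilot}
\E|\wh m(X)-m(X)|+B\,\E|\wh e(X)-e(X)|\le\zeta,\qquad |\E W|\le1-\kappa .
\end{equation}
If $\exp(2\pi ie(X))$ is nonconstant and $\zeta$ is small, the second inequality holds with a fixed $\kappa>0$.

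For a candidate effect $t$, define $R_t=Y-\wh m(X)-t\,(T-\wh e(X))$ and
\[
\wh D(t,\omega)=\big|\Pn[\exp(i\omega R_t)\,W]\big|-\big|\Pn\exp(i\omega R_t)\big| .
\]
Given $\alpha\in(0,1/2)$, let $\lambda=C\sqrt{\log(nB/\alpha)/n}$ for a large universal constant $C$. The confidence set is
\[
\wh{\mathcal C}=\Big\{t\in[-B,B]:\ \wh D(t,\omega)\le\lambda\ \text{ for all }|\omega|\le\kappa/(4\zeta)\Big\}.
\]

\begin{theorem}[Estimation under Scenario B]\label{thm:upper}
Assume \eqref{eq:pilot}. For every selection function, with probability at least $1-\alpha$, the set $\wh{\mathcal C}$ contains $\tau$, and every $t\in\wh{\mathcal C}$ satisfies
\[
|t-\tau|\le\max\Big\{\frac{8\pi\zeta}{\kappa},\ \ \sup\Big\{\delta>0:\ |\varphi(2\pi/\delta)|\le\frac{4\lambda}{\kappa}\Big\}\Big\}.
\]
Here $\sup\emptyset=0$.
\end{theorem}

For the lower bound, define
\[
\rho(\delta)^2=\sum_{k\ne0}|\varphi(2\pi k/\delta)|^2 .
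\]
By Parseval's identity, this is the $\chi^2$-divergence of $\xi\bmod\delta$ from the uniform law.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $f$ be an absolutely continuous unimodal density with mean zero, and let $c\in(0,1/2)$. There are $C,\delta_0>0$, depending only on $f$ and $c$, with the following property. Fix $\delta\in(0,\delta_0)$, any covariate law, and any measurable $e\colon\R^d\to[c,1-c]$. Then there are two studies in Scenario B such that:
\begin{enumerate}[itemsep=0pt]
\item both have this covariate law, propensity score $e$, noise density $f$, and $m\equiv0$;
\item their effects are $0$ and $-\delta$;
\item the $\chi^2$-divergence between their censored distributions is at most $C\rho(\delta)^2$.
\end{enumerate}
Consequently, if $n\rho(\delta)^2\le1/(5C)$, every estimator has error at least $\delta/2$ with probability at least $3/8$ in one of the studies. Moreover, every confidence set with coverage $1-\alpha$ in both studies contains $-\delta$ with probability at least $3/4-\alpha$ when the effect is $0$.
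\end{theorem}

The proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}. The characteristic functions in Table~\ref{tab} have moduli
\[
\exp(-s^2\omega^2/2),\qquad\frac{\pi s\omega}{\sinh(\pi s\omega)},\qquad(1+s^2\omega^2)^{-1},\qquad(1+s^2\omega^2)^{-\beta/2},
\]
where $s$ is the scale. In each case $\rho(\delta)\asymp|\varphi(2\pi/\delta)|$ as $\delta\to0$. Substituting into the two theorems, with $B,\alpha,\kappa$ fixed, gives the table.

\begin{remark}
The hard instances in Theorem~\ref{thm:lower} are nearly unconfounded: $p(x,u)f(u)=e(x)f(u)+o(1)$ uniformly as $\delta\to0$. This is consistent with Theorem~\ref{thm:rootn}, whose rank condition fails under unconfoundedness. Substantial confounding can change the shape of the residuals enough to reveal itself. Faint confounding is much harder to exclude.
\end{remark}

\section{Conclusion}

In a location--scale model with rank-similar regular noise, a continuously distributed propensity score identifies the effect of a binary treatment under any selection mechanism. No instrument is involved. The ATE is estimable at the parametric rate under the common models of selection on the noise. For constant effects, the worst-case rate is set by the noise distribution modulo the error.

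These conclusions rest on independence and rank similarity. When the noise is very smooth and confounding is faint, the information they provide accumulates slowly. Three questions remain open here: whether identification persists when the scale also depends on the treatment, what the worst-case rate is for heterogeneous effects, and whether the search over $\Theta$ can be made computationally efficient.

\appendix
\section{Proofs of Estimation Results}

\subsection{Proof of Theorem~\ref{thm:rootn} (Scenario A)}\label{app:rootn}

Constants may depend on the study and on $\Theta$. By compactness, $\theta_1$ is bounded below uniformly over $\Theta$ and $\cX$. So $\ell$ has bounded derivatives on the relevant range. The functions $\mu_t$ and $\sigma$ are continuous, so $\sup_x\E[|V|^2\mid X=x]<\infty$. Hence the first two derivatives of $G(x,\cdot)$ are uniformly bounded, and $Q$ is Lipschitz on $\Theta$.

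\paragraph{Consistency.}
Clearly $Q(\theta^*)=0$. Suppose $Q(\theta)=0$ for some $\theta\in\Theta$. Then the conditional characteristic functions of $\theta(x)\cdot V$ given $X=x$ agree on $[-1,1]$ for all $x$. They are analytic, so they agree everywhere. Thus $\theta(X)\cdot V$ is independent of $X$. Its variance is positive, because $\theta_1>0$ and $Y$ has a conditional density.

Standardizing $\theta(X)\cdot V$ gives a representation. By Theorem~\ref{thm:main}, $\theta=a\theta^*+(0,b,0)$ almost everywhere, for some constants $a,b$. By continuity this holds on all of $\cX$. The normalization at $x_0$ forces $a=1$ and $b=0$. So $\theta^*$ is the only zero of $Q$.

The oracle gives $\sup_\Theta|\wh Q-Q|=O_P(r_n)$, and the net contains a point within $1/n$ of $\theta^*$. Therefore
\begin{equation}\label{eq:Q}
Q(\wh\theta)=O_P(r_n).
\end{equation}
Since $Q$ is continuous and $\Theta$ is compact, $\|\wh\theta-\theta^*\|_\infty\to0$ in probability. Item 1 follows from this and the law of large numbers.

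\paragraph{Local Growth of $Q$.}
For a real function $q$ of at most linear growth, define $Kq\in H$ by
\[
(Kq)(\omega)=i\omega\,\E[\exp(i\omega R)\,q(\xi)].
\]
If $Kq=0$, then the Fourier transform of the measure $q\,dF$ vanishes on an interval. This measure has an exponential moment, so $q=0$ in $L^1(F)$. Thus $K$ is injective.

Given $X=x$, we can write $a\cdot V=a'_1\xi+a'_2+a'_3T$. The vector $a'$ is an invertible linear function of $a$ that depends continuously on $x$. Conditioning on $\xi$ gives
\[
J(x)a=K\big(a_1'u+a_2'+a_3'\,p(x,u)\big).
\]
By Condition~\ref{cond:rank}, $J(x)$ is injective and continuous in $x$. By compactness of $\cX$,
\begin{equation}\label{eq:J}
\|J(x)a\|\ge c|a|\qquad\text{for all }x\in\cX,\ a\in\R^3 .
\end{equation}

Modulo affine functions, $p(x_0,\cdot)$ is nonzero, and the functions $p(x,\cdot)$ span a space of dimension at least two. Hence there is $x_1\in\cX$ for which $1,u,p(x_0,u),p(x_1,u)$ are linearly independent.

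Let $\Delta=\theta-\theta^*$ with $\theta\in\Theta$, and put
\[
E=\sup_x\|J(x)\Delta(x)-J(x_0)\Delta(x_0)\|.
\]
The normalization gives $\Delta(x_0)=(0,0,b)$ for some $b$, so $J(x_0)\Delta(x_0)=b\,Kp(x_0,\cdot)$. By the choice of $x_1$, the linear map $(a,b)\mapsto J(x_1)a-b\,Kp(x_0,\cdot)$ is injective on $\R^4$. Thus $|b|\le CE$. It follows that $\|J(x)\Delta(x)\|\le CE$ for every $x$, and \eqref{eq:J} gives $\|\Delta\|_\infty\le CE$. Taylor's theorem now yields
\[
Q(\theta)\ge E-C\|\Delta\|_\infty^2\ge c\|\Delta\|_\infty-C\|\Delta\|_\infty^2 .
\]
Together with consistency and \eqref{eq:Q}, this gives $\|\wh\theta-\theta^*\|_\infty=O_P(r_n)$. Item 2 follows.

\paragraph{Properties of $A$.}
Let $N=K(\operatorname{span}\{1,u\})$, a two-dimensional subspace of $H$. It lies in the range of every $J(x)$, and the ranges of $J(x_0)$ and $J(x_1)$ intersect exactly in $N$.

The operator $\bar P=\E P(X)$ satisfies $0\preceq\bar P\preceq I$ and has trace $3$. If $\bar Pw=w$, then $P(x)w=w$ for almost every $x$, and by continuity for every $x\in\cX$. So the eigenspace of $\bar P$ for the eigenvalue $1$ is exactly $N$. Since $\bar P$ is compact, the rest of its spectrum is bounded away from $1$. Thus $M$ is well defined, and $(I-\bar P)M$ is the projection onto $N^\perp$.

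By \eqref{eq:A}, $\langle A_0(x),J(x)a\rangle=-\nabla\ell(\theta^*(x))\cdot a$ for all $a$. The space $N$ is spanned by $J(x)\theta^*(x)$ and $J(x)(0,1,0)$. The gradient $\nabla\ell(\theta^*(x))$ is orthogonal to both $\theta^*(x)$ and $(0,1,0)$, because $\ell$ is homogeneous of degree zero and does not depend on $a_2$. Hence $A_0(x)\in N^\perp$. We conclude that
\begin{equation}\label{eq:orth}
\E A(X)=0,\qquad\langle A(x),J(x)a\rangle=-\nabla\ell(\theta^*(x))\cdot a\quad\text{for all }x,a .
\end{equation}

The oracle bound and the rate for $\wh\theta$ give $\sup_x\|\wh J(x)-J(x)\|=O_P(r_n)$. By \eqref{eq:J}, the estimates of $P(x)$ and $A_0(x)$ have the same uniform rate. The sample averages of the true $P(X)$ and $A_0(X)$ have error $O_P(n^{-1/2})$, as these are bounded variables in Hilbert spaces (use the Hilbert--Schmidt norm for $P$).

Finally, $M$ is the contour integral of $(2\pi i)^{-1}(1-z)^{-1}(zI-\bar P)^{-1}$ around the part of the spectrum below $1$. The spectral gap makes this integral a locally Lipschitz function of $\bar P$. Therefore
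\[
\sup_x\|\wh A(x)-A(x)\|=O_P(r_n).
\]

\paragraph{Expansion of the Estimator.}
Let $g=\E h(R)$, so that $G(x,\theta^*(x))=g$ for every $x$. Define
\[
\wh Z=\wh\tau(X)+\langle\wh A(X),h(\wh R)-g\rangle,\qquad Z=\tau(X)+\langle A(X),h(R)-g\rangle .
\]
Then
\[
\wh\ATE=\Pn\wh Z-\big\langle\Pn\wh A(X),\ \Pn h(\wh R)-g\big\rangle .
\]
Both vectors in the inner product are $O_P(r_n)$. For the first, this follows from $\E A(X)=0$. For the second, it follows from $\|h(\wh R)-h(R)\|\le C\|\wh\theta-\theta^*\|_\infty|V|$. So the inner product is $O_P(r_n^2)$.

Condition on the first sample, and write $\Delta=\wh\theta-\theta^*$. Taylor's theorem and \eqref{eq:orth} give
\[
\E\wh Z-\ATE=\E\big[\nabla\ell(\theta^*(X))\cdot\Delta(X)+\langle A(X),J(X)\Delta(X)\rangle\big]+O_P(r_n^2)=O_P(r_n^2).
\]
Also $\E Z=\ATE$, because $R$ is independent of $X$, and $\E(\wh Z-Z)^2=O_P(r_n^2)$. Chebyshev's inequality gives
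\[
\Pn(\wh Z-Z)=O_P(r_n^2+r_nn^{-1/2})=O_P(r_n^2).
\]
This proves the expansion in Item 3. The central limit theorem applies to the bounded variable $Z$. \qed

\subsection{Proof of Theorem~\ref{thm:upper} (Scenario B)}\label{app:upper}

Let $D(t,\omega)$ be defined like $\wh D(t,\omega)$, with expectations in place of sample averages. Put $\Omega=\kappa/(4\zeta)\le n$. Since $Y=m(X)+\tau(T-e(X))+\xi$, we have
\[
R_t=\xi+(\tau-t)(T-\wh e(X))+\eta(X),\qquad \eta=(m-\wh m)-\tau(e-\wh e).
\]
By \eqref{eq:pilot}, $\E|\exp(i\omega\eta(X))-1|\le|\omega|\zeta\le\kappa/4$ whenever $|\omega|\le\Omega$.

\paragraph{The True Effect.}
For $t=\tau$ and $|\omega|\le\Omega$, independence of $\xi$ and $X$ gives
\[
D(\tau,\omega)=|\varphi(\omega)|\Big(\big|\E[\exp(i\omega\eta)W]\big|-\big|\E\exp(i\omega\eta)\big|\Big)\le|\varphi(\omega)|\Big(1-\kappa+\frac\kappa4-1+\frac\kappa4\Big)\le0 .
\]

\paragraph{A False Effect.}
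Suppose $\delta=\tau-t$ satisfies $|\delta|\ge8\pi\zeta/\kappa$. Then $\omega=2\pi/\delta$ satisfies $|\omega|\le\Omega$. Since $T$ is an integer,
\[
\exp(i\omega R_t)=\exp(i\omega\xi)\,\overline W\,\exp(i\omega\eta).
\]
Hence
\[
D(t,\omega)=|\varphi(\omega)|\Big(\big|\E\exp(i\omega\eta)\big|-\big|\E[\exp(i\omega\eta)\overline W]\big|\Big)\ge\frac\kappa2\,|\varphi(2\pi/\delta)| .
\]

\paragraph{Uniform Deviation.}
Let $\widetilde Y=Y-\wh m(X)$ and $\widetilde T=T-\wh e(X)$. Consider the variables $\exp(i\omega\widetilde Y-iv\widetilde T)$ for $|\omega|\le\Omega$ and $|v|\le B\Omega$, with and without the factor $W$. They have modulus one. They are Lipschitz in $(\omega,v)$, in the maximum norm, with constant $L=|\widetilde Y|+1$, and $\E L\le4B$.

By Markov's inequality, $\Pn L\le8B/\alpha$ with probability at least $1-\alpha/2$. On this event, rounding $(\omega,v)$ to a grid of mesh $\alpha/(B\sqrt n)$ changes each deviation by $O(n^{-1/2})$. The grid has size polynomial in $nB/\alpha$. Apply Hoeffding's inequality to the real and imaginary parts, take a union bound, and put $v=\omega t$. With probability at least $1-\alpha$,
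\[
\sup_{|t|\le B,\ |\omega|\le\Omega}|\wh D(t,\omega)-D(t,\omega)|\le\lambda .
\]
On this event, $\tau\in\wh{\mathcal C}$. Moreover, any $t\in\wh{\mathcal C}$ with $|\tau-t|\ge8\pi\zeta/\kappa$ satisfies $\frac\kappa2|\varphi(2\pi/(\tau-t))|\le2\lambda$. Since $|\varphi|$ is even, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:lower} (Lower Bound)}\label{app:lower}

Fix $x$ and write $q=e(x)\in[c,1-c]$. We construct a function $g$, depending measurably on $q$, and use it to define two studies.
\begin{itemize}[itemsep=0pt]
\item In the first, $Y=\xi$, and $\xi$ has subdensities $g$ on $\{T=1\}$ and $f-g$ on $\{T=0\}$.
\item In the second, $Y=\xi-\delta(T-q)$, and $\xi$ has subdensities $S_{(1-q)\delta}g$ on $\{T=1\}$ and $f-S_{(1-q)\delta}g$ on $\{T=0\}$.
\end{itemize}
In both studies, $Y$ has subdensity $g$ on $\{T=1\}$. On $\{T=0\}$, its subdensities are $f-g$ and
\[
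S_{q\delta}f-S_\delta g=f-g-E,\qquad\text{where }\ E=(f-S_{q\delta}f)-(g-S_\delta g).
\]
It therefore suffices to find $g$ with
\begin{equation}\label{eq:goal}
0\le g\le f,\qquad f-g-E\ge0,\qquad\int g=q,\qquad\int\frac{E^2}{f-g}\le C\rho(\delta)^2 ,
\end{equation}
where $0/0=0$.

\paragraph{Two Exact Solutions.}
The equation $E=0$ is solved by each of the functions
\[
g^-(y)=\sum_{j\ge0}\big[f(y-j\delta)-f(y-(j+q)\delta)\big],\qquad
g^+(y)=\sum_{j\ge1}\big[f(y+(j-q)\delta)-f(y+j\delta)\big].
\]
The series converge absolutely because $f$ is bounded, unimodal, and integrable. Let $y_0$ be a mode of $f$. Alternating series with decreasing terms give
\begin{equation}\label{eq:alt}
0\le g^-\le f\ \text{ on }(-\infty,y_0],\qquad0\le g^+\le f\ \text{ on }[y_0+\delta,\infty).
\end{equation}

Writing $\{\cdot\}$ for the fractional part, we also have
\[
g^-(y)=\int_{-\infty}^yf'(v)\,\ind\big[\{(y-v)/\delta\}<q\big]\,dv,\qquad
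g^+(y)=-\int_y^\infty f'(v)\,\ind\big[\{(v-y)/\delta\}>1-q\big]\,dv .
\]
The derivative $f'$ is integrable, and each indicator is $\delta$-periodic with average $q$. Approximating $f'$ in $L^1$ by step functions shows that
\begin{equation}\label{eq:bulk}
g^\pm(y)=qf(y)+o(1)\qquad\text{as }\delta\to0,\text{ uniformly in }y\text{ and }q .
\end{equation}

Let $\Pi(y)=\sum_{j\in\mathbb Z}f(y+j\delta)$. The difference $D=g^--g^+$ equals $\Pi-S_{q\delta}\Pi$. It is $\delta$-periodic and has integral zero over a period. The Fourier coefficients of $\delta\Pi$ are the numbers $\varphi(2\pi k/\delta)$, $k\in\mathbb Z$, so Parseval's identity gives
\begin{equation}\label{eq:parseval}
\frac1\delta\int_0^\delta(\delta D)^2\le4\rho(\delta)^2 .
\end{equation}

\paragraph{Joining the Solutions.}
Choose $a_0,f_0>0$ such that $f\ge f_0$ on $I=[y_0-3a_0,y_0+3a_0]$. For $\delta\le a_0$, choose $a\in[a_0,2a_0]$ such that $2a$ is a multiple of $\delta$. Let $\chi$ be $0$ to the left of $y_0-a$, be $1$ to the right of $y_0+a$, and be linear in between. Set
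\[
g=(1-\chi)g^-+\chi g^+=g^--\chi D .
\]
Because $D$ is periodic, $E=wD$ with $w=\chi-S_\delta\chi$. The function $w$ is supported in $[y_0-a,y_0+a+\delta]\subseteq I$, and $0\le w\le\delta/(2a)$.

Outside $I$ we have $E=0$, and \eqref{eq:alt} gives $0\le g\le f$. On $I$, \eqref{eq:bulk} gives $g=qf+o(1)$ and $E=o(1)$. So for small $\delta$, each of $g$, $f-g$, and $f-g-E$ is at least $cf_0/2$ on $I$. This proves the first two claims in \eqref{eq:goal}.

The support of $w$ covers $2a/\delta+1$ periods of $D$. By \eqref{eq:parseval},
\[
\int\frac{E^2}{f-g}\le\frac2{cf_0}\Big(\frac\delta{2a}\Big)^2\Big(\frac{2a}\delta+1\Big)\int_0^\delta D^2\le C\rho(\delta)^2 .
\]

It remains to show $\int g=q$. Since $0\le g\le f$, the first moments exist, and the definition of $E$ gives
\[
\int yE(y)\,dy=\delta\Big(\int g-q\Big).
\]
The function $w$ is continuous, compactly supported, and piecewise linear with knots in $y_0-a+\delta\mathbb Z$. So it is a finite linear combination of hat functions of height $1$ and half-width $\delta$. A hat function $\Lambda$ centered at $z$ satisfies $\sum_j(y+j\delta)\Lambda(y+j\delta)=z$ for every $y$. Hence
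\[
\int y\Lambda(y)D(y)\,dy=z\int_0^\delta D=0 .
\]
Thus $\int yE=0$, and $\int g=q$. This proves \eqref{eq:goal}.

\paragraph{Conclusion.}
In both studies, $\xi$ has density $f$ given every $x$, the propensity score is $e(x)$, and $\E[Y\mid X]=0$. The effects are $0$ and $-\delta$. Averaging \eqref{eq:goal} over $x$ bounds the $\chi^2$-divergence by $C\rho(\delta)^2$.

If $nC\rho(\delta)^2\le1/5$, the total variation distance between the laws of $n$ samples is at most $\frac12\sqrt{\exp(1/5)-1}<\frac14$. An estimator with error below $\delta/2$ tells the studies apart, so its two failure probabilities sum to at least $3/4$. Likewise, the event that a confidence set contains $-\delta$ has probability at least $1-\alpha$ in the second study, and hence at least $3/4-\alpha$ in the first. \qed

\end{document}
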